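\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Osc}{Osc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem*{OP}{Open Problem}
\numberwithin{equation}{section}

\title{\bf Oscillation in Parabolic SPDEs:\\ The exact rate and the sharp constant}
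\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a positive solution of $\partial_tu=\partial_x^2u+\sigma(u)\dot W$ on the torus $\R/(2\Z)$, where $\dot W$ is space-time white noise and $\sigma$ is Lipschitz with $\sigma(0)=0$. Khoshnevisan, Kim, and Mueller proved that the spatial oscillation of $\log u(t)$ is almost surely at most $(\log t)^{10+o(1)}$, and left the correct exponent open. We prove that the optimal exponent is $1/2$. For every such $\sigma$, the $\limsup$ of the oscillation divided by $\sqrt{\log t}$ is at most $\mathrm{Lip}(\sigma)/\sqrt2$. It equals $|\sigma'(0+)|/\sqrt2$ when this derivative exists and $\sigma$ has no positive zero. We also obtain Gaussian tail bounds with the optimal constant, uniformly in the initial data, a Strassen-type law for the profile of $\log u(t)$, and the exact growth of the ratio of the tallest peak to the total mass.
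\end{abstract}

\tableofcontents

\section{Introduction}

Write $\T=\R/(2\Z)$, and represent its points by those of $[-1,1]$. This paper concerns the shape, at large times, of the solution to
\begin{equation}\label{SHE}
	\partial_tu(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x)
	\qquad\text{for $t>0$ and $x\in\T$}.
\end{equation}
Here $\dot W$ is space-time white noise, and $\sigma:\R\to\R$ is a non-random Lipschitz function with $\sigma(0)=0$. The initial profile $u_0\in L^\infty(\T)$ is independent of the noise and has a positive infimum. We set
\[
	L=\sup_{z>0}\frac{|\sigma(z)|}{z}\le\mathrm{Lip}(\sigma),
\]
and exclude the trivial case $L=0$. Equation \eqref{SHE} has a unique mild solution, which is a Markov process and is continuous on $(0,\infty)\times\T$; see \cite{Walsh,DZ}. By a theorem of Mueller \cite{Mueller}, it is strictly positive.

Khoshnevisan, Kim, Mueller, and Shiu \cite{KKMS} showed that $u(t)$ decays exponentially when $|\sigma(z)/z|$ is bounded away from zero. One measure of how evenly it decays is the oscillation of $\log u(t)$, where
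\[
	\Osc(h)=\sup_{\T}h-\inf_{\T}h .
\]
The main theorem of Khoshnevisan, Kim, and Mueller \cite[Theorem 1.1]{KKM} states that, for every $\sigma$ as above,
\begin{equation}\label{KKM}
	\Osc(\log u(t))\le(\log t)^{10+o(1)}\qquad\text{as $t\to\infty$, a.s.}
\end{equation}
Whether the exponent is sharp was left open in \cite[Remark 1.2]{KKM}. We know of no later improvement in this generality.

We determine the optimal exponent and the optimal constant. Lemma \ref{lem:conv} below shows that $u(t)$ a.s.\ converges uniformly to a random constant $u_\infty\ge0$ with $\sigma(u_\infty)=0$. Define
\[
	Q_-=\liminf_{z\downarrow u_\infty}\frac{|\sigma(z)|}{z}
	\qquad\text{and}\qquad
	Q_+=\limsup_{z\downarrow u_\infty}\frac{|\sigma(z)|}{z}.
\]
Both vanish on $\{u_\infty>0\}$. If $\sigma$ has no positive zero, then $u_\infty=0$ and $Q_\pm$ are non-random. Our main result is the following.

\begin{theorem}\label{th:main}
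	Almost surely, as $t\to\infty$,
	\begin{equation}\label{main:1}
		\Osc(\log u(t))\le L\sqrt{\tfrac12\log t}+O\left((\log t)^{1/3}\sqrt{\log\log t}\right),
	\end{equation}
	and
	\begin{equation}\label{main:2}
		\frac{Q_-}{\sqrt2}\le\limsup_{t\to\infty}\frac{\Osc(\log u(t))}{\sqrt{\log t}}\le\frac{Q_+}{\sqrt2}.
	\end{equation}
	In particular, if $\sigma$ has no positive zero and has a right derivative $\sigma'(0+)$ at the origin, then the $\limsup$ equals $|\sigma'(0+)|/\sqrt2$ a.s.
\end{theorem}

The estimates behind Theorem \ref{th:main} also hold at fixed times. They give a Harnack inequality for $\sup u(t)/\inf u(t)$ whose constants do not involve the initial profile.

\begin{theorem}[Gaussian tails]\label{th:tail}
	There exist $C,r_0>0$, depending only on $L$, such that for all $t\ge3$ and $r\ge r_0$,
	\[
		\P\{\Osc(\log u(t))>r\}\le\exp\left(-\frac{2r^2}{L^2}+Cr^{5/3}\sqrt{\log r}\right).
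	\]
	If $\ell=\inf_{z>0}|\sigma(z)|/z$ is positive then, with $C$ and $r_0$ depending only on $(\ell,L)$, also
	\[
		\P\{\Osc(\log u(t))>r\}\ge\exp\left(-\frac{2r^2}{\ell^2}-Cr^{5/3}\sqrt{\log r}\right).
	\]
\end{theorem}

We can describe the whole profile as well. Let $\cE(\phi)=\int_\T|\phi'(x)|^2\,\d x$ for $\phi\in H^1(\T)$, and $\cE(\phi)=\infty$ otherwise. The set
\[
	\cK=\{\phi\in C(\T):\ \phi(0)=0,\ \cE(\phi)\le1\}
\]
is compact in $C(\T)$. On the torus $2\Osc(\phi)\le\int_\T|\phi'|$, and therefore
\begin{equation}\label{osc:E}
	\Osc(\phi)\le\sqrt{\cE(\phi)/2},
	\qquad\text{with equality for the element $\phi(x)=|x|/\sqrt2$ of $\cK$.}
\end{equation}

\begin{theorem}[A Strassen-type law]\label{th:Strassen}
	Let $H_t=(\log u(t)-\log u(t,0))/\sqrt{\log t}$. Almost surely, $\{H_t\}_{t\ge2}$ is relatively compact in $C(\T)$, and the set of its limit points as $t\to\infty$ contains $Q_-\cK$ and is contained in $Q_+\cK$.
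\end{theorem}

A main step toward \eqref{KKM} was the bound $\|u(t)\|_{L^\infty(\T)}/\|u(t)\|_{L^1(\T)}\le(\log t)^{3+o(1)}$; see \cite[\S3]{KKM}. Our method gives the sharp form of that bound too.

\begin{theorem}[Tall peaks]\label{th:peak}
	Almost surely,
	\[
		\frac{Q_-^2}{16}\le\limsup_{t\to\infty}\frac{1}{\log t}\,\frac{\|u(t)\|_{L^\infty(\T)}}{\|u(t)\|_{L^1(\T)}}\le\frac{Q_+^2}{16}.
	\]
\end{theorem}

Let us compare these results with the literature. When $\sigma(z)=Qz$, the field $\log u$ solves the periodic KPZ equation. Modulo constants, its invariant law is that of $Q/\sqrt2$ times a Brownian bridge \cite{BG,FQ}, and this law is approached exponentially fast; see Gu and Komorowski \cite[Theorem 2.1]{GK}. Our constants are the large-deviation constants of that bridge. For linear $\sigma$, and along integer times, they can therefore be read off from existing theory. Khoshnevisan, Kim, and Mueller \cite{KKM2} have since coupled \eqref{SHE} to the linear equation at large times. Their coupling requires that $\inf_{z>0}|\sigma(z)/z|>0$, and that $|\sigma(z)/z-\sigma'(0+)|=O(|\log z|^{-\chi})$ as $z\downarrow0$ for some $\chi>2$. For a general Lipschitz $\sigma$, neither an explicit invariant law nor such a coupling is available, and our proofs use neither.

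Sharp almost-sure laws are also known for several related quantities. Gu and Komorowski \cite[Theorem 6.1]{GK} prove a law of the iterated logarithm for the periodic KPZ height at one point. Parekh \cite{Parekh} proves Strassen laws for singular SPDEs in the small-noise regime. Pu \cite{Pu} finds the asymptotics of the spatial minimum of the linear equation on $\R$ at a fixed time.

The proof of \eqref{KKM} first controls the peaks of $u$ and then spreads positivity around the torus. We take a different route, which rests on two facts.
\begin{enumerate}
	\item Outside an event of probability $\e^{-a}$, the function $\log u$ stays uniformly close to $\log U$ for a short time. Here $U$ solves $\partial_tU=\partial_x^2U+fU$ for some potential $f$ with $\iint f^2\le2L^2(a+1)$. See Theorem \ref{th:transfer}.
	\item Every positive solution of the latter equation satisfies $\cE(\log U(t))\le\frac12\iint f^2+(36/t)^2$, whatever its initial profile. See Proposition \ref{pr:energy}.
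\end{enumerate}
We combine them with $a\approx\log t$, on time intervals of length $a^{-1/3}$.

Several ideas are borrowed. Representing a rare event by an adapted drift goes back to F\"ollmer \cite{Follmer}, and underlies the variational approach to large deviations \cite{BD,BDM}. Heat equations with $L^2$ potentials describe the short-time large deviations of the KPZ equation; see Lin and Tsai \cite{LT}. The identity \eqref{E'} below, and the use of time reversal to find cheap paths, are standard in the theory of quasi-potentials \cite{BCM,BDGJL}. Measuring $u$ against the heat flow of its initial profile, by means of Brownian bridge densities, is familiar from the moment bounds of Chen and Dalang \cite{CD}. The proof of Lemma \ref{lem:conv} adapts an argument of Salins \cite{Salins}.

\begin{OP}
	When $Q_-<Q_+$, Theorem \ref{th:main} does not identify the $\limsup$ in \eqref{main:2}. What is its value when, for instance, $\sigma(z)/z$ is a periodic function of $\log z$? We also do not know the true size of the error term in \eqref{main:1}.
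\end{OP}

We end with notation. Let $G_t(x)=(4\pi t)^{-1/2}\e^{-x^2/(4t)}$. The heat kernel on $\T$ is $p_t(x)=\sum_{n\in\Z}G_t(x+2n)$, and $P_tv=p_t*v$. Define
\[
	g(t,x)=\frac{\sigma(u(t,x))}{u(t,x)},\qquad
	g^*(I)=\sup_{I\times\T}|g|,\qquad g_*(I)=\inf_{I\times\T}|g|,
\]
for time intervals $I$. Thus $|g|\le L$, and the mild form of \eqref{SHE} is
\begin{equation}\label{mild}
	u(t,x)=(P_tu_0)(x)+\int_{(0,t)\times\T}p_{t-s}(x-y)u(s,y)g(s,y)\,W(\d s\,\d y).
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, and $\|f\|_I$ for the norm of $L^2(I\times\T)$. The strictly positive continuous functions on $\T$ form the set $C_{>0}(\T)$. Under $\P_v$ the initial profile is the non-random function $v\in C_{>0}(\T)$, and $\{\F_t\}$ is the augmented filtration of the noise. By the Markov property at time $1$, it is enough to prove our almost-sure statements under each $\P_v$. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise it depends only on $L$, as does the threshold in the phrase ``for all large $a$.''

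\section{The heat equation with a square-integrable potential}\label{sec:det}

Everything in this section is deterministic.

\subsection{Control of the bridge kernel}

\begin{lemma}\label{lem:heat}
	Let $0<t\le1$, and let $w(t,x)$ be either $p_t(x)$ or $(P_tv)(x)$ with $v\in C_{>0}(\T)$. Then, for a universal $C$,
	\[
		\|p_t\|_\infty\le Ct^{-1/2},\qquad|\partial_x\log w|\le Ct^{-1},\qquad|\partial_t\log w|\le Ct^{-2}.
	\]
\end{lemma}

\begin{proof}
	If $|x|\le1$, then $G_t(x+2n)\le\e^{-|n|(|n|-1)}G_t(x)$. Hence
	\[
		\sum_{n\in\Z}\left(1+(x+2n)^2\right)G_t(x+2n)\le CG_t(x)\le Cp_t(x).
	\]
	Both $t|\partial_zG_t(z)|$ and $t^2|\partial_tG_t(z)|$ are at most $(1+z^2)G_t(z)$. We obtain $p_t(x)\le CG_t(x)$, $|\partial_xp_t|\le Ct^{-1}p_t$, and $|\partial_tp_t|\le Ct^{-2}p_t$. The last two bounds survive convolution with $v$.
\end{proof}

For $v\in C_{>0}(\T)$ and $(t,x)\in[0,1]\times\T$, define the \emph{bridge kernel}
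\begin{equation}\label{q}
	q_{t,x}(s,y)=\1_{(0,t)}(s)\,\frac{p_{t-s}(x-y)(P_sv)(y)}{(P_tv)(x)}.
\end{equation}
The point of the next lemma is that its constants do not depend on $v$.

\begin{lemma}\label{lem:q}
	There is a universal $C_0$ such that, for all intervals $I\subset[0,1]$ and all $(t,x),(t',x')\in[0,1]\times\T$,
	\[
		\|q_{t,x}\|_I\le C_0|I|^{1/4}
		\qquad\text{and}\qquad
		\|q_{t,x}-q_{t',x'}\|_{[0,1]}\le C_0\left(|t-t'|+|x-x'|\right)^{1/12}.
	\]
\end{lemma}

\begin{proof}
	Let $0<s<t$ and $\theta=s(t-s)/t$. For real $\alpha,\beta$,
	\[
		G_{t-s}(\alpha)G_s(\beta)=G_t(\alpha+\beta)\,G_\theta\left(\beta-\tfrac st(\alpha+\beta)\right).
	\]
	Take $\alpha=x-y+2(k-n)$ and $\beta=y-z+2n$, and sum first over $n$ and then over $k$. This gives
	\[
		p_{t-s}(x-y)p_s(y-z)\le\|p_\theta\|_\infty\,p_t(x-z).
	\]
	Integration against $v(z)\,\d z$ yields $q_{t,x}(s,y)\le\|p_\theta\|_\infty\le C(s^{-1/2}+(t-s)^{-1/2})$. Since $q_{t,x}(s,\cdot)$ is a probability density, $\|q_{t,x}(s,\cdot)\|_2^2$ obeys the same bound. Integrate over $s\in I\cap(0,t)$ to get the first claim.

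	For the second, assume $t\le t'$, and put $\delta=|t-t'|+|x-x'|$ and $\eta=\delta^{1/3}$. By the first claim we may assume $\delta\le1$. If $0<s<t-\eta$, then Lemma \ref{lem:heat} gives
	\[
		|\log q_{t,x}(s,y)-\log q_{t',x'}(s,y)|\le C\delta\eta^{-2}=C\eta .
	\]
	For these $s$ we thus have $|q_{t,x}-q_{t',x'}|\le C\eta\,q_{t,x}$, which contributes at most $C\eta$ to the norm. The remaining $s\in(0,t')$ form an interval of length at most $2\eta$. By the first claim they contribute at most $C\eta^{1/4}=C\delta^{1/12}$.
\end{proof}

For $v\in C(\T)$ and $f\in L^2([0,T]\times\T)$, let $U=U^{v,f}$ denote the continuous solution of
\begin{equation}\label{U}
	U(t,x)=(P_tv)(x)+\int_0^t\!\!\int_\T p_{t-s}(x-y)U(s,y)f(s,y)\,\d y\,\d s .
\end{equation}
This is the mild form of $\partial_tU=\partial_x^2U+fU$. Because $\|p\|_{[0,\tau]}\le C\tau^{1/4}$ for $\tau\le1$, the contraction principle applies on short time intervals. It shows that $U$ exists, is unique, and depends continuously on $(v,f)\in C(\T)\times L^2$ in the uniform norm. We call $U$ the \emph{flow} of $v$ with potential $f$.

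\begin{lemma}\label{lem:flow}
	Let $v,\tilde v\in C_{>0}(\T)$.
	\begin{enumerate}
	\item[(i)] If $\tau\le1$ and $\kappa=C_0\tau^{1/4}\|f\|_{[0,\tau]}<1$, then $\|U^{v,f}(t)/P_tv-1\|_\infty\le\kappa/(1-\kappa)$ for all $t\le\tau$.
	\item[(ii)] $U^{v,f}$ is strictly positive. Both the uniform norm and the oscillation of $\log U^{v,f}(t)-\log U^{\tilde v,f}(t)$ are nonincreasing in $t$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The ratio $Z(t)=U^{v,f}(t)/P_tv$ satisfies $Z(t,x)=1+\iint q_{t,x}Zf$. By Lemma \ref{lem:q} and the Cauchy--Schwarz inequality, $\sup|Z-1|\le\kappa\sup|Z|$ over $[0,\tau]\times\T$. This proves (i).

	Strict positivity follows from applying (i) on consecutive intervals with $\kappa\le\frac14$. By linearity and continuity, the flow then preserves inequalities of the form $c_1\tilde v\le v\le c_2\tilde v$. This proves (ii).
\end{proof}

\subsection{Control of the energy}

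The factor $\frac12$ in the next proposition is the source of the sharp constants in this paper.

\begin{proposition}\label{pr:energy}
	Let $t>0$, $v\in C_{>0}(\T)$, $f\in L^2([0,t]\times\T)$, and $h=\log U^{v,f}$. Then
	\begin{equation}\label{energy:1}
		\cE(h(t))\le\tfrac12\|f\|_{[0,t]}^2+(36/t)^2 .
	\end{equation}
	If in addition $v$ is smooth and $|(\log v)'|\le\lambda$, then
	\begin{equation}\label{energy:2}
		\int_\T\left(|\partial_xh(t,x)|-\lambda\right)_+^2\,\d x\le\tfrac12\|f\|^2_{[0,t]}.
	\end{equation}
\end{proposition}

\begin{proof}
	Both left-hand sides are convex and coercive functions of $\partial_xh(t)\in L^2(\T)$, so they are lower semicontinuous under uniform convergence of $h(t)$. We may therefore assume that $v$ and $f$ are smooth. Then $h$ is smooth, and its time derivative is $h_{xx}+h_x^2+f$.

	Write $\cE_s=\cE(h(s))$, and let a dot denote $\d/\d s$. Since $\int_\T h_{xx}h_x^2=0$,
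	\begin{equation}\label{E'}
		\dot\cE_s=-2\int_\T h_{xx}(h_{xx}+f)=\tfrac12\|f(s)\|_2^2-\tfrac12\|f(s)+2h_{xx}(s)\|_2^2 .
	\end{equation}
	Let $m=\cE_t-\frac12\|f\|^2_{[0,t]}$. To prove \eqref{energy:1} we may assume that $m>0$. For $0\le s\le t$ set
	\[
		Y(s)=\left(m+\tfrac12\|f\|_{[0,s]}^2\right)^{1/2}
		\qquad\text{and}\qquad
		B(s)=\frac12\log\left(\frac12\int_\T\e^{2h(s)}\right)-\frac12\int_\T h(s).
	\]
	By \eqref{E'}, $\cE_s-\frac12\|f\|_{[0,s]}^2$ is nonincreasing, and so $Y(s)^2\le\cE_s$. By Jensen's inequality and \eqref{osc:E}, $0\le B(s)\le\Osc(h(s))\le\sqrt{\cE_s/2}$. Consequently,
	\begin{equation}\label{BY}
		(B(s)+Y(s))^2\le3\cE_s .
	\end{equation}

	Let $V=\e^{h(s)}/\|\e^{h(s)}\|_2$. Differentiation gives
	\[
		\dot B=-\tfrac12\cE_s-\|V_x\|_2^2+\int_\T f\left(V^2-\tfrac12\right).
	\]
	The mean of $V^2$ over $\T$ is $\frac12$. Hence
	\[
		\left\|V^2-\tfrac12\right\|_2^2=\int_\T V^2\left(V^2-\tfrac12\right)\le\Osc(V^2)\le\int_\T|VV_x|\le\|V_x\|_2 .
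	\]
	Since $\dot Y=\|f(s)\|_2^2/(4Y)$, it follows that
	\[
		\int_\T f\left(V^2-\tfrac12\right)\le\|f(s)\|_2\|V_x\|_2^{1/2}
		\le\dot Y+Y\|V_x\|_2\le\dot Y+\|V_x\|_2^2+\tfrac14Y^2 .
	\]
	Thus $\dot B\le-\frac14\cE_s+\dot Y$. Together with \eqref{BY}, this yields
	\[
		\frac{\d}{\d s}\,\frac1{B+Y}\ge\frac{\frac14\cE_s-2\dot Y}{(B+Y)^2}\ge\frac1{12}-\frac{2\dot Y}{Y^2}.
	\]
	Integrate over $[0,t]$ and use $Y\ge\sqrt m$ to obtain $m^{-1/2}\ge t/12-2m^{-1/2}$. This is \eqref{energy:1}.

	For \eqref{energy:2}, let $\Phi(z)=(|z|-\lambda)_+^2$. Then $\Phi'$ is Lipschitz and $0\le\Phi''\le2$. The function $\Phi''(h_x)h_x^2h_{xx}$ is an exact derivative in $x$, so
	\[
		\frac{\d}{\d s}\int_\T\Phi(h_x)=-\int_\T\Phi''(h_x)\,h_{xx}(h_{xx}+f)\le\frac14\int_\T\Phi''(h_x)f^2\le\tfrac12\|f(s)\|_2^2 .
	\]
	It remains to note that $\Phi(h_x)=0$ at time zero.
\end{proof}

\section{Replacing the noise by a potential}\label{sec:transfer}

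\subsection{Control of the noise}

We first show that, with high probability, adding the noise to an equation with an adapted potential changes the logarithm of the solution only slightly.

In this subsection, $W$ is a white noise on an arbitrary filtered probability space. The fields $f$ and $g$ are predictable, with $|g|\le L$ and $\|f\|_{[0,T]}<\infty$ a.s. The field $u$ is adapted, continuous, and strictly positive on $[0,T]\times\T$, and for some $v\in C_{>0}(\T)$ it satisfies
\begin{equation}\label{mild:f}
	u(t,x)=(P_tv)(x)+\int_{(0,t)\times\T}p_{t-s}(x-y)u(s,y)\left[f(s,y)\,\d s\,\d y+g(s,y)\,W(\d s\,\d y)\right].
\end{equation}
The stochastic integral is defined by localization, and $U^{v,f}$ is defined path by path.

\begin{proposition}\label{pr:stab}
	There exist $C,R_0>0$, depending only on $L$, such that for all $R\ge R_0$ and $R^{-4}\le T\le1$,
	\[
		\P\left\{\|f\|_{[0,T]}\le R,\ \ \sup_{[0,T]\times\T}\left|\log u-\log U^{v,f}\right|>CR\sqrt{T\log R}\right\}\le R^{-3}.
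	\]
\end{proposition}

\begin{proof}
	After time $T$, put $f=g=0$ and continue $u$ by the heat flow.

	\emph{Step 1: A random partition.} Let $\tau=(T/R^2)^{2/3}$, so that $R^{-4}\le\tau\le R^{-4/3}$. Define stopping times by $S_0=0$ and
	\[
		S_{j+1}=T\wedge(S_j+\tau)\wedge\inf\left\{t\ge S_j:\ C_0\tau^{1/4}\|f\|_{[S_j,t]}\ge\tfrac14\right\}.
	\]
	If $S_{j+1}<T$, then either $S_{j+1}-S_j=\tau$ or $\|f\|^2_{[S_j,S_{j+1}]}=(16C_0^2\sqrt\tau)^{-1}$. Hence $S_n=T$ on $\{\|f\|_{[0,T]}\le R\}$, where
	\[
		n=1+\left\lfloor T/\tau+16C_0^2R^2\sqrt\tau\right\rfloor .
	\]
	Our choice of $\tau$ makes $T/\tau=R^2\sqrt\tau=T^{1/3}R^{4/3}\ge1$. Therefore
	\begin{equation}\label{n}
		n\le CR^{4/3}\qquad\text{and}\qquad n\tau^{1/4}\le CR\sqrt T .
	\end{equation}

	\emph{Step 2: The noise in one interval.} Fix $j$. Let $f_j,g_j,W_j$ be the time shifts of $f,g,W$ by $S_j$, so that $W_j$ is a white noise for the filtration $\{\F_{S_j+t}\}_{t\ge0}$. Let $q$ be the kernel \eqref{q} built from the profile $u(S_j)$. It is $\F_{S_j}$-measurable. Set
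	\[
		Z(t)=\frac{u(S_j+t)}{P_t[u(S_j)]}
		\qquad\text{and}\qquad
		\bar Z(t)=\frac{U^{u(S_j),f_j}(t)}{P_t[u(S_j)]}.
	\]
	Restart \eqref{mild:f} at $S_j$ and divide by $P_t[u(S_j)]$. Do the same with \eqref{U}. This gives
	\begin{equation}\label{Z}
		Z(t,x)=1+\iint q_{t,x}Zf_j+\int q_{t,x}Zg_j\,\d W_j,
		\qquad
		\bar Z(t,x)=1+\iint q_{t,x}\bar Zf_j .
	\end{equation}
	For $z\in[0,\tau]\times\T$ define $N_j(z)=\int q_z\,(Z\wedge2)\,g_j\,\d W_j$. Equip $[0,\tau]\times\T$ with the metric
	\[
		\varrho\big((t,x),(t',x')\big)=\tau^{1/4}\wedge\left(|t-t'|+|x-x'|\right)^{1/12}.
	\]
	By Lemma \ref{lem:q}, $N_j(z)-N_j(z')$ is the terminal value of a continuous martingale whose quadratic variation is at most $C\varrho(z,z')^2$. The exponential martingale inequality shows that $N_j$ has sub-Gaussian increments with respect to $\varrho$. In particular it has a continuous version, which vanishes at $t=0$.

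	The $\varrho$-diameter is at most $\tau^{1/4}$, and the covering number at scale $\eta\le1$ is at most $C\eta^{-24}$. The tail form of Dudley's inequality \cite[Theorem 8.1.6]{Vershynin} gives, for all $y>0$,
	\[
		\P\left\{\sup|N_j|>C\int_0^{\tau^{1/4}}\sqrt{\log(C\eta^{-24})}\,\d\eta+Cy\tau^{1/4}\right\}\le2\e^{-y^2}.
	\]
	Take $y^2=5\log R$, and use $\tau\ge R^{-4}$ and \eqref{n}. If $R_0$ is large, then outside an event of probability at most $2nR^{-5}\le R^{-3}$,
	\begin{equation}\label{good}
		\max_{0\le j<n}\sup|N_j|\le\varepsilon,\qquad\text{where }\varepsilon=C\tau^{1/4}\sqrt{\log R}\le\tfrac14 .
	\end{equation}

	\emph{Step 3: Adding the errors.} Suppose that \eqref{good} holds, and let $j<n$. Define
	\[
		\rho=(S_{j+1}-S_j)\wedge\inf\{t\ge0:\ \|Z(t)\|_\infty\ge2\}.
	\]
	By locality and continuity, the stochastic integral in \eqref{Z} a.s.\ agrees with $N_j$ on $[0,\rho]\times\T$. On that set, \eqref{Z} and the definition of $S_{j+1}$ give
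	\[
		\sup|Z-\bar Z|\le\tfrac14\sup|Z-\bar Z|+\varepsilon,
		\qquad\text{so that}\qquad\sup|Z-\bar Z|\le\tfrac43\varepsilon\le\tfrac13 .
	\]
	Lemma \ref{lem:flow}(i) gives $\frac23\le\bar Z\le\frac43$ on the same set, whence $\frac13\le Z\le\frac53$. It follows that $\rho=S_{j+1}-S_j$, and that $|\log Z-\log\bar Z|\le4\varepsilon$ up to that time. By Lemma \ref{lem:flow}(ii),
	\[
		\sup_{t\in[S_j,S_{j+1}]}\left\|\log u(t)-\log U^{v,f}(t)\right\|_\infty
		\le4\varepsilon+\left\|\log u(S_j)-\log U^{v,f}(S_j)\right\|_\infty .
	\]
	The total error on $[0,S_n]$ is thus at most $4n\varepsilon$, which is at most $CR\sqrt{T\log R}$ by \eqref{n}.
\end{proof}

\subsection{From rare events to potentials}

We return to the solution $u$ of \eqref{SHE}. A change of measure turns the polynomial bound of Proposition \ref{pr:stab} into an exponential bound.

\begin{theorem}\label{th:transfer}
	For all large $a$, all $T\in[a^{-2},1]$, and all $v\in C_{>0}(\T)$, the following has $\P_v$-probability at least $1-\e^{-a}$: There exists $f\in L^2([0,T]\times\T)$ such that
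	\begin{equation}\label{transfer}
		\tfrac12\|f\|_{[0,T]}^2\le(a+1)\,g^*([0,T])^2
		\quad\text{and}\quad
		\sup_{[0,T]\times\T}\left|\log u-\log U^{v,f}\right|<C\sqrt{aT\log a}.
	\end{equation}
\end{theorem}

\begin{proof}
	Put $R=(1+L)\sqrt{2(a+1)}$, and note that $T\ge R^{-4}$. Choose $C$ in \eqref{transfer} so that $C\sqrt{aT\log a}$ exceeds the error bound in Proposition \ref{pr:stab}.

	Let $A$ be the event that no $f$ satisfies \eqref{transfer}. By continuity of the flow, it suffices to test $f=g^*([0,T])\sqrt{2(a+1)}\,f_k$ for a fixed dense sequence $\{f_k\}$ in the unit ball of $L^2$. Hence $A\in\F_T$. Suppose, for a contradiction, that $\P_v(A)>\e^{-a}$. Define an equivalent probability measure by
	\[
		\d\widetilde\P=D\,\d\P_v,\qquad\text{where }D=(1-a^{-2})\frac{\1_A}{\P_v(A)}+a^{-2}.
	\]
	Then $a^{-2}\le D\le\e^a$ and $\widetilde\P(A^c)\le a^{-2}$.

	The martingale $\E_v(D\mid\F_t)$ is bounded above and away from zero. By martingale representation, there is a predictable field $b$ with $\E_v\|b\|^2_{[0,T]}<\infty$ and
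	\[
		\log D=\int b\,\d W-\tfrac12\|b\|^2_{[0,T]}=\int b\,\d\widetilde W+\tfrac12\|b\|^2_{[0,T]},
	\]
	where $\widetilde W(\d s\,\d y)=W(\d s\,\d y)-b(s,y)\,\d s\,\d y$. By Girsanov's theorem, $\widetilde W$ is a white noise under $\widetilde\P$. Since $D$ is bounded, $\widetilde\E\|b\|^2_{[0,T]}$ is finite, and so $\frac12\widetilde\E\|b\|^2_{[0,T]}=\widetilde\E\log D\le a$. Markov's inequality gives
	\begin{equation}\label{b}
		\widetilde\P\left\{\tfrac12\|b\|^2_{[0,T]}\le a+1\right\}\ge\frac1{a+1}.
	\end{equation}

	Under $\widetilde\P$, equation \eqref{mild} takes the form \eqref{mild:f} with noise $\widetilde W$ and potential $f=gb$. On the event in \eqref{b}, this $f$ satisfies the first part of \eqref{transfer}, and $\|f\|_{[0,T]}\le R$. Proposition \ref{pr:stab} now shows that
	\[
		\widetilde\P(A^c)\ge(a+1)^{-1}-R^{-3}.
	\]
	For large $a$ this exceeds $a^{-2}$, which is the desired contradiction.
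\end{proof}

\subsection{From potentials to rare events}

Conversely, we can steer $\log u$ toward a prescribed profile, at a cost given by the energy of that profile.

\begin{proposition}\label{pr:steer}
	Let $0<\ell\le L$. For all large $a$, all $T\in[a^{-2},1]$, all $v\in C_{>0}(\T)$, and all $\phi$ with $\cE(\phi)\le\ell^2a$, the following has $\P_v$-probability at least $\exp(-a-3\sqrt a)$: Either $g_*([0,T])<\ell$, or
	\begin{equation}\label{steer}
		\Osc(\log u(T)-\phi)\le\Osc\left(\log v+\log P_T\e^{-\phi}\right)+C\sqrt{aT\log a}.
	\end{equation}
\end{proposition}

\begin{proof}
	Replacing $\phi$ by $P_\delta\phi$ does not increase its energy, and changes the two oscillations in \eqref{steer} by at most $2\|\phi-P_\delta\phi\|_\infty$ each. We may therefore assume that $\phi$ is smooth.

	Let $h(t)=-\log P_{T-t}\e^{-\phi}$. Then $h(T)=\phi$ and $\partial_th=-h_{xx}+h_x^2$. In other words, $\e^h$ is the flow of $\e^{h(0)}$ with the potential $f=-2h_{xx}$. By \eqref{E'},
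	\[
		\tfrac12\|f\|^2_{[0,T]}=\cE(\phi)-\cE(h(0))\le\ell^2a,
	\]
	and by Lemma \ref{lem:flow}(ii),
	\begin{equation}\label{steer:det}
		\Osc\left(\log U^{v,f}(T)-\phi\right)\le\Osc(\log v-h(0))=\Osc\left(\log v+\log P_T\e^{-\phi}\right).
	\end{equation}

	Let $b=f/g$ where $|g|\ge\ell$, and $b=0$ elsewhere. Then $\frac12\|b\|^2_{[0,T]}\le a$. Define $\widetilde\P$ by the density $\exp(\int b\,\d W-\frac12\|b\|^2_{[0,T]})$, and define $\widetilde W$ as in the previous proof. Under $\widetilde\P$, the field $u$ solves \eqref{mild:f} with potential $gb$, and $gb=f$ on $\{g_*([0,T])\ge\ell\}$.

	Let $A$ be the event in the statement. Proposition \ref{pr:stab}, with $R=(1+L)\sqrt{2(a+1)}$, and \eqref{steer:det} give $\widetilde\P(A)\ge\frac34$. Chebyshev's inequality gives $\widetilde\P\{\int b\,\d\widetilde W>\sqrt{8a}\}\le\frac14$. Therefore
	\[
		\P_v(A)=\widetilde\E\left[\1_A\exp\left(-\int b\,\d\widetilde W-\tfrac12\|b\|^2_{[0,T]}\right)\right]\ge\tfrac12\e^{-a-\sqrt{8a}},
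	\]
	which is at least $\exp(-a-3\sqrt a)$ for large $a$.
\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:tail}, and \ref{th:Strassen}}\label{sec:proof}

\subsection{Convergence of the solution}

The following lemma serves only to replace the global bounds on $|g|$ by $Q_\pm$.

\begin{lemma}\label{lem:conv}
	Almost surely, $u(t)$ converges uniformly to a constant $u_\infty\ge0$ with $\sigma(u_\infty)=0$. Consequently,
	\begin{equation}\label{g:lim}
		Q_-\le\lim_{t\to\infty}g_*([t,\infty))\le\lim_{t\to\infty}g^*([t,\infty))\le Q_+\qquad\text{a.s.}
	\end{equation}
\end{lemma}

\begin{proof}
	We work under $\P_v$. The mass $M_t=\|u(t)\|_1=M_0+\int_{(0,t)\times\T}\sigma(u)\,\d W$ is a nonnegative continuous martingale. So it has a finite limit $M_\infty$, and
	\begin{equation}\label{QV}
		\langle M\rangle_\infty=\int_0^\infty\|\sigma(u(t))\|_2^2\,\d t<\infty\qquad\text{a.s.}
	\end{equation}
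	Let $\bar p_t=p_t-\frac12$. These kernels form a convolution semigroup, and $\|\bar p_t\|_r^r\le Ct^{-(r-1)/2}\e^{-t}$ for $t>0$ and $1\le r\le2$. For a predictable field $X$, let $J_X(t,x)=\int_{(0,t)\times\T}\bar p_{t-s}(x-y)X(s,y)\,W(\d s\,\d y)$. Then
	\begin{equation}\label{decomp}
		u(t)=\tfrac12M_t+\bar p_t*v+J_{\sigma(u)}(t).
	\end{equation}

	Suppose that $X$ is bounded and $\E\|X\|_{L^8}^8<\infty$, where $L^8=L^8(\R_+\times\T)$. The factorization formula \cite[Theorem 5.10]{DZ} expresses $J_X$ as a constant multiple of the space-time convolution of $t^{-4/5}\bar p_t(x)$ with
	\[
		Y(t,x)=\int_{(0,t)\times\T}(t-s)^{-1/5}\bar p_{t-s}(x-y)X(s,y)\,W(\d s\,\d y).
	\]
	The kernel $t^{-1/5}\bar p_t(x)$ is in $L^2(\R_+\times\T)$. The inequalities of Burkholder--Davis--Gundy and Young therefore give $\E\|Y\|_{L^8}^8\le C\E\|X\|_{L^8}^8$. The kernel $t^{-4/5}\bar p_t(x)$ is in $L^{8/7}(\R_+\times\T)$, because $\frac{32}{35}+\frac1{14}<1$. A convolution of an $L^{8/7}$ function with an $L^8$ function is bounded by the product of their norms and vanishes at infinity. Thus
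	\begin{equation}\label{J}
		\E\sup|J_X|^8\le C\E\|X\|_{L^8}^8
		\qquad\text{and}\qquad\lim_{t\to\infty}\|J_X(t)\|_\infty=0\quad\text{a.s.}
	\end{equation}

	For integers $K>M_0$ and $N>K+2\|v\|_\infty$, let $\rho$ be the first time that $M_t\vee\langle M\rangle_t\ge K$ or $\|u(t)\|_\infty\ge N$. The field $X=\sigma(u)\1_{[0,\rho]}$ satisfies $\|X\|_{L^8}^8\le(LN)^6K$. If $\sup_t(M_t\vee\langle M\rangle_t)<K$ and $\rho<\infty$, then \eqref{decomp} forces $\sup|J_X|\ge N/2$. By \eqref{J}, this has probability at most $CK/N^2$. Let $N\to\infty$ and then $K\to\infty$ to see that, a.s., $\rho=\infty$ for some pair $(K,N)$.

	Now \eqref{decomp} and \eqref{J} show that $u(t)\to u_\infty=M_\infty/2$ uniformly, and \eqref{QV} shows that $\sigma(u_\infty)=0$. If $u_\infty=0$, then \eqref{g:lim} follows from the definition of $Q_\pm$. If $u_\infty>0$, then all four terms in \eqref{g:lim} vanish.
\end{proof}

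\subsection{Estimates at a fixed time}

Write $\varepsilon(a)=a^{1/3}\sqrt{\log a}$.

\begin{proposition}\label{pr:fixed}
	For all large $a$ and all $v\in C_{>0}(\T)$,
	\begin{equation}\label{fixed:up}
		\P_v\left\{\sup_{t\in[1,2]}\ \inf_{\phi\in\cK}\Osc\left(\log u(t)-g^*([0,2])\sqrt a\,\phi\right)>C\varepsilon(a)\right\}\le\e^{-a}.
	\end{equation}
	Moreover, for all $\phi\in\cK$ and $\ell\in(0,L]$,
	\begin{equation}\label{fixed:low}
		\P_v\left\{g_*([0,2])<\ell\ \text{ or }\ \Osc\left(\log u(2)-\ell\sqrt a\,\phi\right)\le C\varepsilon(a)\right\}\ge\e^{-a-4\sqrt a}.
	\end{equation}
\end{proposition}

\begin{proof}
	Let $k=\lceil a^{1/3}\rceil$ and $T=1/k$. Consider the $k$ intervals $[s,s+2T]$ with $s=1+(j-1)T$ and $0\le j<k$. They lie in $[0,2]$, and their second halves cover $[1,2]$. By the Markov property we may apply Theorem \ref{th:transfer} on each of them, with $(a+\log k,2T)$ in place of $(a,T)$. The probability that its conclusion fails on at least one interval is at most $\e^{-a}$.

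	Suppose that it fails on none. Given $t\in[1,2]$, choose $s$ with $t\in[s+T,s+2T]$. Let $f$ be the potential for that interval, and set $h=\log U^{u(s),f}(t-s)$. Then $\|\log u(t)-h\|_\infty\le C\varepsilon(a)$. Since $t-s\ge T$, \eqref{energy:1} gives
	\[
		\sqrt{\cE(h)}\le g^*([0,2])\sqrt{a+\log k+1}+36k\le g^*([0,2])\sqrt a+Ca^{1/3}.
	\]
	Hence $h-h(0)=(g^*([0,2])\sqrt a+Ca^{1/3})\phi$ for some $\phi\in\cK$. As $\Osc(\phi)\le1$, this proves \eqref{fixed:up}.

	Next, use \eqref{fixed:up} with one fixed large value of $a$. It shows that $\Osc(\log u(2-T))\le C$ with probability at least $\frac12$. By Lemma \ref{lem:heat}, $\Osc(\log P_Tw)\le C/T\le Ca^{1/3}$ for every $w\in C_{>0}(\T)$. Apply the Markov property at time $2-T$, and then Proposition \ref{pr:steer} with the profile $\ell\sqrt a\,\phi$. The probability in \eqref{fixed:low} is then seen to be at least $\frac12\exp(-a-3\sqrt a)$.
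\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tail}]
	Condition on $u(t-2)$, which lies in $C_{>0}(\T)$. By \eqref{fixed:up} and \eqref{osc:E},
	\[
		\P\left\{\Osc(\log u(t))>L\sqrt{a/2}+C\varepsilon(a)\right\}\le\e^{-a}.
	\]
	Define $a$ by $L\sqrt{a/2}=r-C_1r^{2/3}\sqrt{\log r}$. If $C_1$ and then $r_0$ are chosen large, we have $L\sqrt{a/2}+C\varepsilon(a)\le r$ and $a\ge2r^2/L^2-Cr^{5/3}\sqrt{\log r}$. This proves the upper bound.

	For the lower bound, note that $|g|\ge\ell$ everywhere. Use \eqref{fixed:low} with $\phi(x)=|x|/\sqrt2$ to get
	\[
		\P\left\{\Osc(\log u(t))\ge\ell\sqrt{a/2}-C\varepsilon(a)\right\}\ge\e^{-a-4\sqrt a},
	\]
	and define $a$ by $\ell\sqrt{a/2}=r+C_1r^{2/3}\sqrt{\log r}$ for a large $C_1=C_1(\ell,L)$.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{th:main} and \ref{th:Strassen}}

Let $a_n=\log n+2\log\log n$, so that $\sum_n\e^{-a_n}<\infty$. Apply \eqref{fixed:up} after time $n$, and then the Borel--Cantelli lemma. Almost surely, for all large $n$ and all $t\in[n+1,n+2]$,
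\begin{equation}\label{as:up}
	\inf_{\phi\in\cK}\Osc\left(\log u(t)-g^*([n,n+2])\sqrt{a_n}\,\phi\right)\le C\varepsilon(a_n).
\end{equation}
For such $t$ we have $\sqrt{a_n}=\sqrt{\log t}+o(1)$. Since $g^*\le L$, \eqref{as:up} and \eqref{osc:E} prove \eqref{main:1}.

The uniform norm of a function that vanishes at the origin is at most its oscillation. Thus \eqref{as:up} and \eqref{g:lim} show that the distance in $C(\T)$ from $H_t$ to the compact set $Q_+\cK$ tends to zero. Since $t\mapsto H_t$ is continuous, $\{H_t\}_{t\ge2}$ is relatively compact, and its limit points lie in $Q_+\cK$.

Now fix $\phi\in\cK$ and a rational $\ell\in(0,L]$. Let $a_n'=\log n-4\sqrt{\log n}$, and for large $n$ consider
\[
	A_n=\left\{g_*([2n,2n+2])<\ell\ \text{ or }\ \Osc\left(\log u(2n+2)-\ell\sqrt{a_n'}\,\phi\right)\le C\varepsilon(a_n')\right\}\in\F_{2n+2}.
\]
By \eqref{fixed:low} and the Markov property, $\P_v(A_n\mid\F_{2n})\ge1/n$. L\'evy's conditional Borel--Cantelli lemma shows that infinitely many $A_n$ occur a.s. On $\{\ell<Q_-\}$, \eqref{g:lim} excludes the first alternative for all large $n$, and so $\ell\phi$ is a limit point of $H_t$.

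This holds simultaneously for all rational $\ell$ and all $\phi$ in a countable dense subset of $\cK$. The set of limit points is closed, so it contains $Q_-\cK$ on $\{Q_->0\}$. Finally, $H_n\to0$ in probability by Theorem \ref{th:tail}, so $0$ is a.s.\ a limit point. This covers the case $Q_-=0$ and proves Theorem \ref{th:Strassen}.

The functional $\Osc$ is continuous on $C(\T)$, and its maximum over $\cK$ is $1/\sqrt2$ by \eqref{osc:E}. Hence \eqref{main:2} follows from Theorem \ref{th:Strassen}.\qed

\section{Proof of Theorem \ref{th:peak}}\label{sec:peak}

The ratio of peak to mass is sensitive to errors of order one in $\log u$. We therefore use the results of \S\ref{sec:transfer} on intervals of length $T\approx a^{-13/12}$, for which the error $\sqrt{aT\log a}$ tends to zero.

\subsection{The upper bound}

For large $n$ let $a=\log n+4\log\log n$ and $T=1/\lceil a^{13/12}\rceil$. Then $\sum_nT^{-1}\e^{-a}<\infty$. Apply Theorem \ref{th:transfer} on the intervals $[s,s+2T]$ with $s=n+(j-1)T$ and $0\le j<1/T$. By the Borel--Cantelli lemma and \eqref{g:lim}, the following holds a.s.\ as $n\to\infty$, uniformly in $j$. On $[s,s+2T]$ there is a flow $U$, with a potential $f$, such that
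\[
	\tfrac12\|f\|^2_{[s,s+2T]}\le(Q_+^2+o(1))a
	\qquad\text{and}\qquad
	\sup_{[s,s+2T]\times\T}|\log u-\log U|=o(1).
\]
Let $t\in[n,n+1]$, and choose $s$ with $t\in[s+T,s+2T]$.

Divide $[s,s+T]$ into $\lceil a^{1/3}\rceil$ intervals of equal length $\tau$, so that $\tau\sim a^{-17/12}$. One of them, say $I=[s',s'+\tau]$, satisfies $\|f\|_I^2\le Ca^{2/3}$. Then $\tau^{1/4}\|f\|_I\le Ca^{-1/48}$, and Lemma \ref{lem:flow}(i) gives
\[
	\|\log U(s'+\tau)-\log w\|_\infty=o(1),\qquad\text{where }w=P_\tau[U(s')].
\]
Hamilton's gradient estimate \cite[Theorem 1.1]{Hamilton}, in the case of a flat torus, states that
\[
	\tau|\partial_x\log P_\tau v|^2\le\log\left(\|v\|_\infty/P_\tau v\right)\qquad\text{for all }v\in C_{>0}(\T).
\]
The right-hand side is at most $\Osc(\log v)$. By \eqref{main:1}, $\Osc(\log U(s'))\le C\sqrt a$ for large $n$. Hence $|(\log w)'|\le\lambda$ with $\lambda=Ca^{23/24}$.

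Start a new flow from $w$ at time $s'+\tau$, with the same potential $f$, and let $\e^h$ be its value at time $t$. By Lemma \ref{lem:flow}(ii) and \eqref{energy:2},
\[
	\|\log u(t)-h\|_\infty=o(1)
	\qquad\text{and}\qquad
	\int_\T(|h'|-\lambda)_+^2\le(Q_+^2+o(1))a .
\]
Put $V=\exp(\frac12(h-\max h))$ and $m=\int_\T V^2$, so that $\|u(t)\|_\infty/\|u(t)\|_1=(1+o(1))/m$. Fix $\delta\in(0,1)$. If $m<2\delta^2$, then $\min V<\delta$, while $\max V=1$. In that case $V$ crosses $[\delta,1]$ at least twice, and
\[
	4(1-\delta)\le2\int_{\{V>\delta\}}|V'|=\int_{\{V>\delta\}}|h'|V\le(Q_++o(1))\sqrt{am}+\frac{\lambda m}{\delta}.
\]
Consider any sequence of times $t\to\infty$ along which $am$ has a finite limit $\mu$. Along it, $m\to0$ and $\lambda m\to0$, because $\lambda=o(a)$. Thus $4(1-\delta)\le Q_+\sqrt\mu$ for every $\delta$. We conclude that $\limsup_{t\to\infty}1/(am)\le Q_+^2/16$. Since $a\sim\log t$, this is the upper bound.

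\subsection{The lower bound}

Fix a rational $\ell\in(0,L]$. In this subsection $o(1)$ refers to $a\to\infty$. It is non-random and uniform in $v\in C_{>0}(\T)$, but may depend on $\ell$. Set
\[
	\tau=a^{-1/4},\qquad T=a^{-13/12},\qquad N=\ell^2a/8,\qquad\psi=\log P_\tau v .
\]
By Lemma \ref{lem:heat}, $|\psi'|\le Ca^{1/4}$. Apply Proposition \ref{pr:stab} on $[0,\tau]$, with $f=0$ and $R=\tau^{-1/4}$. It shows that, with $\P_v$-probability at least $\frac12$,
\begin{equation}\label{psi}
	\|\log u(\tau)-\psi\|_\infty=o(1).
\end{equation}
After a rotation of $\T$, we may assume that $\psi$ attains its maximum at $0$. For $|x|\le1$ define
\[
	\phi_0(x)=\left[2\log a-2\log(1+N|x|)-a^{3/4}|x|\right]_+
	\qquad\text{and}\qquad\phi=\phi_0+\psi .
\]
The function $\phi_0$ vanishes outside $[-r,r]$, where $r=2a^{-3/4}\log a$. We need three properties of $\phi$.

First, since $\int_\R4N^2(1+N|x|)^{-2}\,\d x=8N$,
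\[
	\sqrt{\cE(\phi)}\le\sqrt{8N}+a^{3/4}\sqrt{2r}+Ca^{1/4}=(1+o(1))\ell\sqrt a .
\]
So $\cE(\phi)\le\ell^2a'$ for a number $a'\ge a$ with $a'=(1+o(1))a$.

Second, $\e^{\phi_0(0)}=a^2$ and $\int_\T\e^{\phi_0}\le2+2a^2/N$. Because $\psi\le\psi(0)$,
\[
	\frac{\|\e^\phi\|_\infty}{\|\e^\phi\|_1}\ge\frac{a^2}{2+2a^2/N}=(1-o(1))\frac{\ell^2a}{16}.
\]

Third, uniformly in $x\in\T$,
\begin{align*}
	\left|\e^{\psi(x)}(P_T\e^{-\phi})(x)-1\right|
	&\le\int_\T p_T(x-y)\left|\e^{\psi(x)-\psi(y)}-1\right|\d y+\int_{-r}^rp_T(x-y)\,\d y\\
	&\le Ca^{1/4}\sqrt T+CrT^{-1/2}=o(1).
\end{align*}
Hence $\Osc(\log u(\tau)+\log P_T\e^{-\phi})=o(1)$ whenever \eqref{psi} holds.

Apply the Markov property at time $\tau$, and then Proposition \ref{pr:steer} with $a'$ in place of $a$. With $\P_v$-probability at least $\exp(-(1+o(1))a)$, either $g_*([0,1])<\ell$ or $\Osc(\log u(\tau+T)-\phi)=o(1)$. In the second case,
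\[
	\frac{\|u(\tau+T)\|_\infty}{\|u(\tau+T)\|_1}\ge(1-o(1))\frac{\ell^2a}{16}.
\]

Finally, fix a rational $\delta\in(0,1)$, and use this estimate on $[n,n+1]$ with $a=(1-\delta)\log n$. For large $n$, the conditional probability of the resulting event, given $\F_n$, is at least $1/n$. L\'evy's Borel--Cantelli lemma and \eqref{g:lim} show that
\[
	\limsup_{t\to\infty}\frac1{\log t}\,\frac{\|u(t)\|_\infty}{\|u(t)\|_1}\ge\frac{(1-\delta)\ell^2}{16}
	\qquad\text{a.s.\ on }\{\ell<Q_-\}.
\]
Let $\delta\downarrow0$ and $\ell\uparrow Q_-$ through the rationals. There is nothing to prove on $\{Q_-=0\}$, so the theorem follows.\qed

\end{document}
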